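\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sX}{\mathsf X}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

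\begin{document}
\title[Multi-Twist Multiplicities and Anomalous Dimensions]{Multi-Twist Multiplicities and Anomalous Dimensions via Chessboard Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81T40, 81T05, 22E46, 47D06}
\keywords{lightcone bootstrap, multi-twist operator, anomalous dimension, multipoint correlation function, reflection positivity, chessboard estimate}

\begin{abstract}
We derive the large-spin $n$-body problem of a unitary conformal field theory in $d\ge3$ dimensions from the Euclidean axioms. For arbitrary bosonic constituents, every twist $\tau\ne d$ and every large spin $\ell$, the theory has at least as many primaries of twist close to $\tau$ as the free $n$-particle space, up to $o(\ell^{n-2})$. For a scalar constituent whose lowest exchanged twist $\tau_*$ is isolated, we show that the anomalous dimensions are governed by the Hamiltonian $-\gamma_*\sum_{i<j}(1+r_{ij})^{-\tau_*}$, where $r_{ij}$ is the spin of a pair and $\gamma_*$ is explicit. Its spectrum bounds both tails of their distribution from below, and gives the exact asymptotic distribution whenever the multiplicity bound is attained. For $n=2$ this proves the $\ell^{-\tau_*}$ law for an isolated double-twist trajectory. The main tool is a family of norms, built from reflection positivity, which controls simultaneous lightcone limits of correlation functions with any number of points.
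\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A primary field of a unitary conformal field theory (CFT) in $d\ge3$ dimensions is labelled by a dimension $\Delta$ and an $SO(d)$ highest weight $(\ell,\lambda)$. Here $\ell$ is the spin and $\lambda$ is a dominant weight of $SO(d-2)$. Its \emph{twist} is
\[
 \tau=\Delta-\ell .
\]
Which labels occur is a dynamical question. At bounded twist and large spin, the lightcone bootstrap \cite{CG,AM,FKPS,KZ} predicts a universal answer: the theory should resemble a gas of distant particles in anti-de Sitter space with a weak pair interaction. For $n$ particles the prediction has two quantitative parts. The operators should have the free multiplicities, which are of order $\ell^{n-2}$. Their anomalous dimensions should be the eigenvalues of an explicit $n$-body Hamiltonian.

The rigorous literature treats the four-point function of identical scalars. Pal, Qiao and Rychkov \cite{PQR} proved that twists accumulate at $2\Delta$. Van Rees \cite{vR} proved that the twist density, summed over spins, approaches that of a generalised free field, and raised the size of the corrections as an open problem. For $n\ge3$ there are bootstrap computations for three constituents \cite{HKMQS} and studies of models in anti-de Sitter space \cite{FFK,KM}. Kravchuk and Mann \cite{KM} analyse the $n$-body Hamiltonian in detail, and state the expectation that their conclusions hold in general CFTs.

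The obstacle is analytic. Schl\"osser and Isachenkov \cite{SI} describe spinning four-point functions as matrix-spherical functions. They show that Euclidean configurations are captured by one Cartan subset and Lorentzian ones by several, with the lightcone outside the regular set. They point to control near such lower-dimensional strata, to multipoint functions, and ultimately to dynamics as the aims of this programme. Casimir equations describe single conformal blocks, however, whereas the $n$-body problem requires a bound on a full $2n$-point function when $n$ pairs of points become null separated at once. We obtain such a bound directly from positivity, without using radial parts. It has two consequences.

First, let $V$ be the module generated by finitely many primaries and their conjugates. Let $\tau_*\ge(d-2)/2$ be the lowest nonzero twist in even products of these fields. Theorem~\ref{thm:count} states that, for $\tau\neq d$ and $a<\tau_*/2$,
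\begin{multline*}
 \#\{\text{primaries of weight }(\ell,\lambda)\text{ and twist within }\ell^{-a}\text{ of }\tau\}\\
 \ge\ \#\{\text{primaries of weight }(\ell,\lambda)\text{ and twist }\tau\text{ in }\Sym^nV\}-o(\ell^{n-2}).
\end{multline*}
This holds at each individual spin, and includes subleading twists and mixed symmetry.

Second, let $V$ be generated by one real scalar of dimension $\Delta$, with $n\Delta\ne d$, and suppose that the twist $\tau_*$ is isolated in its operator product. Theorem~\ref{thm:interaction} compares the anomalous dimensions $\gamma=\tau-n\Delta$ with the eigenvalues of
\[
 H_\ell=-\gamma_*\sum_{i<j}(1+r_{ij})^{-\tau_*},
\]
where $r_{ij}$ is the spin of the pair $(i,j)$ and $\gamma_*$ is the constant predicted in \cite{FKPS,KZ}. On the scale $\ell^{-\tau_*}$, both tails of the distribution of $\gamma$ are at least as large as those of $H_\ell$. If the theory has no more operators near twist $n\Delta$ than the first theorem requires, the two distributions agree asymptotically. Without such a condition one can only expect inequalities, because unrelated operators may have nearby twists. We use all correlation functions of the theory, so our hypotheses are stronger than those of \cite{PQR,vR}.

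The method is as follows. Reflection positivity in the mirrors of a dihedral group gives a norm on products of fields, by the chessboard estimate of \cite{FILS}. A Ward identity shows that this norm decreases when only one of the two complex coordinates is contracted, which carries Euclidean bounds to the lightcone. A quantitative version shows that three-body terms are smaller than two-body terms. The monotonicity is a Euclidean relative of the behaviour of non-commutative $L^p$ norms under null translations \cite{Lashkari,KR}, and its quantitative form resembles the Stroock--Varopoulos inequality \cite{Var}. We also borrow two ideas from the bootstrap literature: complex analysis in the variable conjugate to twist \cite{vR}, and positivity of the double discontinuity \cite{CH}.

The material is arranged in the following way. Section~\ref{sec:cft} fixes the axioms. Section~\ref{sec:norms} constructs the norms and their contraction semigroups, and Section~\ref{sec:lightcone} applies them to the multiple lightcone limit. Section~\ref{sec:primaries} shows that approximate primaries are close to true ones. The two main theorems are proved in Sections~\ref{sec:count} and~\ref{sec:interaction}, and Section~\ref{sec:outlook} lists what remains open.

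Regarding notation, a star denotes complex conjugation, while $z$ and $\bar z$ are independent variables that satisfy $\bar z=z^*$ at Euclidean points. Implied constants never depend on $\ell$, and $O(\ell^{-\infty})$ means $O(\ell^{-k})$ for all $k$.

\section{Unitary Conformal Field Theories}\label{sec:cft}

\subsection{Axioms}
Let $d\ge3$, let $G$ be the group of all conformal transformations of $S^d=\RR^d\cup\{\infty\}$, and let $Q$ be the stabiliser of $0$. The complexified Lie algebra $\mathfrak g$ has the usual generators $P_\mu,K_\mu,M_{\mu\nu},D$. The space of fields is
\[
 \mathcal V=\CC\Omega\oplus\bigoplus_O V_O ,
\]
where each $V_O$ is a nontrivial irreducible unitary lowest weight module whose lowest $D$-eigenspace is a representation of $SO(d)$. Let $\cH$ be its completion. We make no finiteness assumption on the set of primaries $O$. By the unitarity bounds \cite{Min}, every twist is at least $(d-2)/2$. It is at least $d-2$ if the highest weight $\nu$ satisfies $\nu_1>|\nu_2|$, where $\nu_2=0$ for $d=3$.

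The group $Q$ acts on $\mathcal V$ compatibly with $\mathfrak g$, and its orientation-reversing elements act antilinearly. This encodes the conjugation of fields. An \emph{insertion} $u(x)$ is an element of the fibre at $x$ of the associated bundle over $S^d$, which we trivialise over $\RR^d$ by translations. A \emph{product} is a finite linear combination of formal commutative products of insertions at distinct points, with $\Omega(x)=1$. The group $G$ acts on products, antilinearly if it reverses orientation. The algebra $\mathfrak g$ acts by derivations, with
\[
 X\,u(x)=\bigl((e^{-\operatorname{ad}(x\cdot P)}X)u\bigr)(x).
\]
Let $\vartheta$ be the inversion in the unit sphere.

\begin{definition}
A \emph{unitary CFT} is a linear functional $\ev{\cdot}$ on products, with $\ev1=1$, such that:
\begin{enumerate}
\item $\ev{u_1(x_1)\cdots u_k(x_k)}$ is real analytic, and differentiation in $x_i^\mu$ replaces $u_i$ by $P_\mu u_i$;
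\item $\ev{gA}$ equals $\ev A$ if $g\in G$ preserves orientation, and $\ev A^*$ otherwise;
\item there is a linear map $A\mapsto\ket A\in\cH$ on products supported in the open unit ball, with $\ket{u(0)}=u$ and $\langle A'|A\rangle=\ev{\vartheta A'\cdot A}$.
\end{enumerate}
\end{definition}

These are the Euclidean axioms of radial quantisation; see \cite{KQR} for a discussion. They imply the Ward identity $\ev{XA}=0$. Pairing with $\mathcal V$ gives $\ket{XA}=X\ket A$ and $\ket{u(x)}=e^{x\cdot P}u$.

\begin{definition}\label{def:gap}
Fix a $Q$-stable submodule $V\subset\mathcal V$ of finite length, orthogonal to $\Omega$. A product is \emph{even} if each of its terms consists of an even number of insertions from $V$. Fix $\tau_*>0$ such that $\ket A$, for every even $A$, is orthogonal to all $V_O$ of twist less than $\tau_*$.
\end{definition}

Any finitely many primaries lie in such a $V$. The value $\tau_*=(d-2)/2$ is always admissible, and the results are strongest for the largest admissible value.

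\subsection{Fields in a Plane}
From now on all insertions lie in the plane with coordinate $z=x^1+ix^2$. A polynomial $\xi(z)$ of degree at most two defines a conformal vector field. Its generator is $\sL[\xi]+\bar\sL[\xi]$, where $\sL$ is linear and $\bar\sL$ is antilinear in $\xi$. The elements $L_k=\sL[z^{k+1}]$ and $\bar L_k=\bar\sL[z^{k+1}]$, $|k|\le1$, span two commuting copies of $\mathfrak{sl}_2$. We have $L_k^\dagger=L_{-k}$ and
\begin{equation}\label{eq:action}
 \sL[\xi]\,u(z)=\bigl((\xi(z)L_{-1}+\xi'(z)L_0+\tfrac12\xi''(z)L_1)u\bigr)(z),
\end{equation}
and likewise for $\bar\sL$. Moreover $D=L_0+\bar L_0$, and $J=\bar L_0-L_0$ generates the rotations of the plane. We take highest weights with $J$ as the first coordinate, so $2L_0$ measures twist. On $V_O$, both $2L_0$ and $2\bar L_0$ are bounded below by the twist of $O$. In the standard basis of a lowest weight $\mathfrak{sl}_2$-module one checks that
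\begin{equation}\label{eq:sl2}
 \|L_1v\|\le\|L_0v\|,\qquad |\ev{v,L_1v}|\le\ev{v,L_0v},
\end{equation}
and likewise with bars.

Let $\sX$ stand for either $\sL$ or $\bar\sL$. M\"obius and anti-M\"obius maps $g$ of the plane extend to elements of $G$, and $g\sX[\xi]g^{-1}=\sX[g_*\xi]$. For anti-M\"obius maps this uses the antilinearity of $g$.

\begin{lemma}\label{lem:half}
Let $\vartheta_0$ be the reflection in the real axis, and put $(A',A)=\ev{\vartheta_0A'\cdot A}$ for products supported in the upper half-plane. This form is positive semidefinite, and
\[
 (A,\sX[-i]A)\ge0,\qquad (A,\sX[-iz^2]A)\ge0 .
\]
If $A$ is even, the sum of these two numbers is at least $\tau_*\bigl((A,A)-|\ev A|^2\bigr)$.
\end{lemma}
\begin{proof}
Map the half-plane to the unit disc so that $ir\mapsto0$, where $r>0$. The form becomes the inner product of $\cH$, and $\sX[-i(r+z^2/r)]$ becomes $2L_0$ or $2\bar L_0$. Positivity for all $r$ gives the two inequalities. The case $r=1$ gives the last claim.
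\end{proof}

\section{Chessboard Norms}\label{sec:norms}

\subsection{The Norm}
Fix an even integer $m\ge4$, and put $N=2m$ and $\alpha=\pi/m$. Choose $m$ lines through the origin at equal angles, the \emph{mirrors}. They cut the plane into $N$ open \emph{cells}, which the dihedral reflection group $W$ permutes simply transitively.

\begin{definition}
A \emph{block} in a cell $S$ is a product supported in $S$. A \emph{pattern} is a family $(B_g)_{g\in W}$ of blocks in $S$, and its \emph{value} is $F=\ev{\prod_g gB_g}$. We put
\[
 \|B\|=\Bigl\langle\prod_{g\in W}gB\Bigr\rangle^{1/N}.
\]
\end{definition}

A mirror divides a pattern into two halves. Each half, together with its mirror image, forms a pattern that we call its \emph{double}. By Lemma~\ref{lem:half}, the values $F_\pm$ of the two doubles are nonnegative, and
\begin{equation}\label{eq:CS}
 |F|^2\le F_+F_- .
\end{equation}
The following is the chessboard estimate of \cite{FILS}.

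\begin{lemma}\label{lem:holder}
The function $\|\cdot\|$ is a seminorm. For blocks $B_j$ in distinct cells, $|\ev{\prod B_j}|\le\prod\|B_j\|$.
\end{lemma}
\begin{proof}
Fix finitely many blocks $B_i$ in $S$ and numbers $c_i>\|B_i\|$. Among the patterns with these entries, maximise $|F|$ divided by the product of the corresponding $c_i$. If the maximum is nonzero, \eqref{eq:CS} shows that both doubles of a maximiser are maximisers. Doubling at the end of a run of $j$ equal entries gives a run of length at least $\min(2j,N)$. So a constant pattern is a maximiser, and the maximum is less than one. Letting $c_i\downarrow\|B_i\|$ and using $\|1\|=1$ proves the inequality. The triangle inequality follows on expanding $\|B+B'\|^N$.
\end{proof}

Let $\cB(S)$ be the Banach space obtained by dividing out null vectors and completing. Let $\cB^+(S)$ be the closure of the even blocks. Correlation functions extend to bounded multilinear forms on these spaces.

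\begin{lemma}\label{lem:analytic}
Near each configuration in $S$, the block $B=u_1(x_1)\cdots u_k(x_k)$ extends to a holomorphic $\cB(S)$-valued function of independent variables $z_i,\bar z_i$. Every block is an analytic vector for every $\sX[\xi]$. The same holds for the vectors $\ket A\in\cH$.
\end{lemma}
\begin{proof}
For a multi-index $\gamma$, the number $\|\partial^\gamma B\|^N$ is a derivative of a real analytic correlation function, of order $\gamma$ in each of $N$ groups of variables. Hence $\|\partial^\gamma B\|\le C^{1+|\gamma|}\gamma!$, and the Taylor series converges. Expanding the $N$th power of the norm of the remainder shows that its sum is $B$ at Euclidean points.

Let the $u_i$ range over a finite-dimensional space stable under $L_0,L_1,\bar L_0,\bar L_1$. By \eqref{eq:action}, $\sX[\xi]$ acts on this family as a first-order differential operator with holomorphic coefficients. Cauchy's estimates give $\|\sX[\xi]^jB\|\le C^{1+j}j!$. For $\ket A$, replace $N$ by $2$.
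\end{proof}

\subsection{Contraction Semigroups}
Take $S=\{0<\arg z<\alpha\}$. For a block $B$ define the real-linear functional
\[
 \Lambda(\xi)=\re\Bigl\langle\sX[\xi]B\cdot\prod_{g\ne1}gB\Bigr\rangle
 =\frac1N\frac{d}{dt}\Big|_{t=0}\|B+t\sX[\xi]B\|^N .
\]

\begin{lemma}\label{lem:dissipative}
We have $\Lambda(z)=0$, and $\Lambda(c-c'^*z^2)\le0$ for all $c,c'\in\overline S$. If $B$ is even and $c\in\{1,e^{i\alpha}\}$, then
\begin{equation}\label{eq:poincare}
 -\Lambda(c-c^*z^2)\ge\frac{\tau_*}2\sin\alpha\,\bigl(\|B\|^N-|\ev A|^2\bigr),
\end{equation}
where $A$ is the product of the $gB$ on one side of a suitable mirror.
\end{lemma}
\begin{proof}
The vector field $z$ is $W$-invariant, so the Ward identity gives $N\Lambda(z)=0$.

The cells in the upper half-plane are $g_jS$ for $0\le j<m$. Here $g_jz=e^{ij\alpha}z$ for even $j$, and $g_jz=e^{i(j+1)\alpha}z^*$ for odd $j$. Put $A=\prod_jg_jB$, so that $(A,A)=\|B\|^N$. Apply the Leibniz rule and move the $j$th term back to $S$ by $g_j^{-1}$. This gives
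\[
 \re\,(A,\sX[\xi]A)=\Lambda\Bigl(\sum_j(g_j^{-1})_*\xi\Bigr).
\]
For the constant vector field $i$ we find
\[
 \sum_j(g_j^{-1})_*i=2i+2\sum_{k=1}^{m/2-1}\sin2k\alpha=\frac{2e^{i\alpha}}{\sin\alpha}.
\]
The inversion commutes with $W$ and sends a constant field $c$ to $-c^*z^2$. So for $c=e^{i\alpha}$,
\[
 -\Lambda(c)=\frac{\sin\alpha}2(A,\sX[-i]A),\qquad
 -\Lambda(-c^*z^2)=\frac{\sin\alpha}2(A,\sX[-iz^2]A).
\]
Lemma~\ref{lem:half} proves the claims for this $c$. The other wall of $S$ gives them for $c=1$, and these two vectors span the cone $\overline S$.
\end{proof}

For $|p|=1$ put $\xi_p=\frac12(p-p^*z^2)$. In the coordinate $w=(z-p)/(z+p)$, the flow of $\xi_p$ is $w\mapsto e^{-t}w$.

\begin{proposition}\label{prop:semigroup}
Let $p\in S$ have angular distance at least $2\delta$ from the mirrors. The closures of $\sL[\xi_p]$ and $\bar\sL[\xi_p]$ generate semigroups $T_p(t)$ and $\bar T_p(t)$ on $\cB(S)$, which are holomorphic and contractive for $|\arg t|<\delta$. The closure of $\sL[z]$ generates a group of isometries. All of these preserve $1$, $\ev\cdot$ and $\cB^+(S)$.
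\end{proposition}
\begin{proof}
Let $X$ be $\pm\sL[z]$, or $e^{i\beta}\sX[\xi_p]$ with $|\beta|\le\delta$. By Lemma~\ref{lem:dissipative} and convexity of the norm, $\|B-tXB\|\ge\|B\|$ for $t\ge0$. That is, $X$ is dissipative.

Suppose that $B_k\to0$ and $XB_k\to Y$. Apply the inequality to $B_k+tB'$, then let $k\to\infty$ and $t\to0$. This gives $\|B'-Y\|\ge\|B'\|$ for all blocks $B'$, so $Y=0$. Thus $X$ passes to the quotient and has a dissipative closure.

For a block $B$, the series $B(t)=\sum t^kX^kB/k!$ converges for $|t|<r$, say. It solves $\dot B=XB$, and so do its derivatives. Hence $\|X^kB(t)\|\le\|X^kB\|$ for $0\le t<r$. We can therefore restart the series with the same radius, and we obtain a bounded solution for all $t\ge0$. The vector $\int_0^\infty e^{-t}B(t)\,dt$ is mapped to $B$ by $1-X$, so $1-X$ has dense range.

By the Lumer--Phillips theorem, $X$ generates a contraction semigroup. Generation for all $|\beta|\le\delta$ gives holomorphy; see \cite[II.3.15 and II.4.6]{EN} for both facts. The last assertion follows from the construction and the Ward identity.
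\end{proof}

\subsection{Decay Rates}
\begin{lemma}\label{lem:two}
Let $B\in\cB^+(S)$ satisfy $\ev B=0$, and put $B_t=\bar T_p(t)B$ for $t\ge0$. For every reflection $g\in W$,
\[
 \ev{gB_t\cdot B_t}\le C e^{-\tau_*t}\|B\|^2,
\]
where $C$ depends only on $\delta$ and $\tau_*$.
\end{lemma}
\begin{proof}
Map the side of the mirror containing $S$ to the unit disc, with $p\mapsto0$. This induces a contraction $\cB(S)\to\cH$. The point $-p$ goes outside the closed disc, so $\bar\sL[\xi_p]$ becomes $-(\bar L_0+c\bar L_1)$ with $|c|\le c(\delta)<1$.

By \eqref{eq:sl2}, this operator is dissipative on $\mathcal V$. Every vector of $\mathcal V$ lies in a finite-dimensional invariant subspace, so the closure generates a contraction semigroup. Its domain contains that of $\bar L_0$. The map $\cB(S)\to\cH$ intertwines the generators on blocks, and hence it intertwines the semigroups.

Let $v(t)$ be an orbit in $\mathcal V$. Define $a(t)$ by $e^{a}=|c|+(1-|c|)e^t$, and put $\tilde v=e^{a\bar L_0}v$. Then
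\[
 \frac{d\tilde v}{dt}=-e^{-a}\bigl(|c|\bar L_0+c\bar L_1\bigr)\tilde v ,
\]
so $\|\tilde v\|$ does not increase, by \eqref{eq:sl2}. On the summands of twist at least $\tau_*$ we get $\|v(t)\|\le e^{-a(t)\tau_*/2}\|v(0)\|$. This extends by continuity to the image of $B$.
\end{proof}

The next estimate is the reason why only pair interactions survive.

\begin{proposition}\label{prop:decay}
Let $S_1,\dots,S_k$ be distinct cells, and let $p_i\in S_i$ be unit vectors at angular distance at least $2\delta$ from the mirrors. Let $B_i\in\cB^+(S_i)$ satisfy $\ev{B_i}=0$ and $\|B_i\|\le1$. There are $C,\eta>0$, depending only on $m,\delta,\tau_*$, such that for $t\ge0$
\[
 \Bigl|\Bigl\langle\prod_{i=1}^k\bar T_{p_i}(t)B_i\Bigr\rangle\Bigr|\le
 \begin{cases}Ce^{-\tau_*t},&k=2,\\ Ce^{-(\tau_*+\eta)t},&k\ge3.\end{cases}
\]
\end{proposition}
\begin{proof}
Move all blocks to $S$ by $W$, and write $B_i(t)=\bar T_{p_i}(t)B_i$. Consider the patterns with entries in $\{1,B_1(t),\dots,B_k(t)\}$. The \emph{size} of a pattern is the number of its entries other than $1$. Let $M$ be the largest value of $|F|$ over patterns of positive size, and $M_3$ the largest over patterns of size at least three. Let $x$ be the largest of the numbers $\ev{gB_i(t)\cdot B_i(t)}$, for reflections $g$, and put $y=\max_i\|B_i(t)\|^N\le M$.

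Patterns of size one have value zero. Patterns of size two satisfy $|F|\le x$, by \eqref{eq:CS}. We claim that
\begin{equation}\label{eq:M3}
 M_3\le y^\theta M^{1-\theta},\qquad\theta=4^{-N}.
\end{equation}

Call a mirror \emph{allowed} if both halves of the pattern have positive size. Passing to a double $F'$ at an allowed mirror gives $|F|\le|F'|^{1/2}M^{1/2}$. Patterns of size $N$ satisfy $|F|\le y$. It therefore suffices to show that a size $j$ with $3\le j<N$ can be increased in at most two such steps.

When a mirror is turned by one cell, the size of a half changes by at most one. So if some half is empty, another mirror splits $j$ as $(j-1)+1$, and doubling the larger half increases the size. If no half is empty, any uneven split increases the size. If all splits are even, the set of occupied cells is centrally symmetric. In that case double at a mirror that lies between an occupied and an empty cell. The result has size $j$ and is not centrally symmetric, so one of the earlier cases applies to it. This proves \eqref{eq:M3}, and it follows that $M\le\max(x,y)$.

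Next let $A$ be a product as in \eqref{eq:poincare}, formed from $B_i(t)$. Some mirror separates one of its $m$ factors from the others, so $|\ev A|^2\le xM$. If $p_i=e^{i\varphi}$, then
\[
 p_i\sin\alpha=\sin(\alpha-\varphi)+e^{i\alpha}\sin\varphi,\qquad \sin(\alpha-\varphi)+\sin\varphi\ge\sin\alpha .
\]
The inequality \eqref{eq:poincare} extends to the domain of the generator, and its right side is nonnegative. Since $m\sin\alpha\ge2\sqrt2$, we obtain for almost all $t$
\[
 \dot y\le-\sqrt2\,\tau_*\bigl(y-x(x+y)\bigr).
\]
Lemma~\ref{lem:two} gives $x\le Ce^{-\tau_*t}$. Gronwall's lemma now gives $y\le Ce^{-\sqrt2\tau_*t}$. Thus $M\le Ce^{-\tau_*t}$, and \eqref{eq:M3} completes the proof with $\eta=(\sqrt2-1)\theta\tau_*$.
\end{proof}

\section{The Multiple Lightcone Limit}\label{sec:lightcone}

\subsection{Kernels}
Let $\ell$ be a large integer, and let $x(\theta)$ be the point $z=e^{-1/\ell+i\theta}$. Let $\TT^n_\kappa$ be the set of $\theta\in\TT^n$ with $|e^{i\theta_i}-e^{i\theta_j}|\ge\kappa$ for all $i\neq j$. Fix an integer $b\ge\tau_*+2$. For a joint eigenvector $u\in V$ of $L_0$ and $\bar L_0$, with eigenvalues $(h,\bar h)$, put $\beta(u)=\max(\bar h,b)$.

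Given such vectors $u_i,u_i'$, put $A=\prod_{i=1}^nu_i(x(\theta_i))$ and $A'=\prod_{i=1}^nu'_i(x(\theta'_i))$. We study
\[
 K_s(\theta',\theta)=\langle A'|e^{-sL_0}|A\rangle .
\]
A permutation $\varsigma$ pairs the index $i$ of $A$ with the index $\varsigma i$ of $A'$. Let $k_i$ be the analogous kernel for the $i$th pair alone. Let $k_{ij}$ be the kernel for the pairs $i$ and $j$, minus $k_ik_j$. The free kernel is $K^0_s=\sum_\varsigma\prod_ik_i$. Finally put
\[
 \rho_i=\ell^{-1}+|e^{i\theta_i}-e^{i\theta'_{\varsigma i}}|,\qquad
 R^\omega_\varsigma=(\max_i\rho_i)^\omega\prod_i\rho_i^{-\beta(u_i)-\beta(u'_{\varsigma i})},\qquad
 R^\omega=\sum_\varsigma R^\omega_\varsigma .
\]

\begin{proposition}\label{prop:kernel}
There is $\eta\in(0,1)$, depending only on $n,\kappa,\tau_*$, with the following property. Let $I\subset(0,\infty)$ be a compact interval and let $\rho_0>0$ be small enough. Then, uniformly for $s\in I$ and $\theta,\theta'\in\TT^n_\kappa$,
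\[
 K_s=K_s^0+O(R^{\tau_*}).
\]
If $\max\rho_i\le\rho_0$ for some $\varsigma$, then
\[
 K_s=K_s^0+\sum_{i<j}k_{ij}\prod_{l\ne i,j}k_l+O(R^{\tau_*+\eta}).
\]
If there is no such $\varsigma$, then $K_s-K^0_s=O(R^{\tau_*+\eta})$.
\end{proposition}
\begin{proof}
Let $e^{-sL_0/2}$ act on both $A$ and $A'$. For small $s$, Lemma~\ref{lem:analytic} identifies $K_s$ with the correlation function at the complex points
\begin{align*}
 (z,\bar z)&=(e^{-s/2-1/\ell+i\theta_i},e^{-1/\ell-i\theta_i}),\\
 (z',\bar z')&=(e^{s/2+1/\ell+i\theta'_j},e^{1/\ell-i\theta'_j}).
\end{align*}
We group these insertions into singles and close pairs, lying in distinct cells. We shall continue each group analytically to $0\le s\le\max I$ as an element of $\cB(S)$. Since $K_s$ is real analytic in $s$, it will then equal the correlation function of the continued groups.

\emph{Singles.} The continuation is obtained by applying the isometry $e^{\mp s\sL[z]/2}$ to the Euclidean insertion. It is analytic in $s$, and its norm is bounded.

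\emph{Pairs.} Consider a pair with nearby angles $\theta,\theta'$. Put $p=e^{i(\theta+\theta')/2}$, and use the coordinates $w=(z-p)/(z+p)$ and $\bar w=(\bar z-p^*)/(\bar z+p^*)$. The two points are $\pm(w,\bar w)$, where
\[
 w=\tanh\Bigl(\frac s4+\frac1{2\ell}+\frac i4(\theta'-\theta)\Bigr),\qquad
 \bar w=\tanh\Bigl(\frac1{2\ell}-\frac i4(\theta'-\theta)\Bigr).
\]
The change of coordinate replaces each field by a finite combination of weight vectors. The coefficients are bounded and holomorphic, and $\beta$ does not increase. So let $B(w,\bar w)$ be a pair of weight vectors inserted at $\pm(w,\bar w)$ in the new coordinate, with total weights $(h,\bar h)$.

Choose $w_0\in(0,1)$ larger than $\tanh(1+\max I)$. The Euclidean points $\pm w_0$ lie on the ray through $p$. For $t,\bar t$ in the sector of Proposition~\ref{prop:semigroup}, define
\begin{equation}\label{eq:pair}
 B(w_0e^{-t},w_0e^{-\bar t})=e^{th+\bar t\bar h}\,\bar T_p(\bar t)\,T_p(t)\,B(w_0,w_0).
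\end{equation}
For small $t,\bar t$ this agrees with the extension in Lemma~\ref{lem:analytic}, because both solve the same differential equations. Now continue along Euclidean configurations $\bar t=t^*$, first along the real axis and then around a small circle in $w$. It follows that \eqref{eq:pair} agrees with that extension near every small Euclidean pair with $\re w>0$.

The set of points $w_0e^{-t}$ is open. It contains $(0,w_0)$ and all small $w$ with $\re w>0$. So it contains our $w$ and $\bar w$ for all $0\le s\le\max I$, once $\rho_i\le\rho_0$. This is the required continuation. For $s\in I$, the number $|w|$ is bounded below and $|\bar w|\asymp\rho_i$. The norm of the $i$th pair is therefore $O(\rho_i^{-\beta(u_i)-\beta(u'_{\varsigma i})})$.

\emph{A crude bound.} Given a point of $\TT^n_\kappa\times\TT^n_\kappa$, choose mirrors so that distinct angles lie in distinct cells. In a neighbourhood of this point, coinciding angles give pairs and the other angles give singles. Lemma~\ref{lem:holder} and compactness give $K_s=O(R^0)$ everywhere. The case $n=1$ shows that the term of $K^0_s$ indexed by $\varsigma$ is $O(R^0_\varsigma)$. If $\max\rho_i>\rho_0$, then $R_\varsigma^0=O(R_\varsigma^{\omega})$ for every $\omega$. This proves the last assertion. It also disposes of all but one term of $K^0_s$ in the remaining case.

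\emph{Near the diagonal.} Suppose that $\max\rho_i\le\rho_0$. Choose $m$ and $\delta$, depending only on $n$ and $\kappa$, so that $\pi/m<\kappa/4$ and $4n\delta<\pi/m$. After rotating the mirrors, the centres $p_i$ lie in distinct cells, at distance at least $2\delta$ from the mirrors.

Write the $i$th continued pair as $k_i+B_i^\circ$, where $B_i^\circ\in\cB^+$ and $\ev{B_i^\circ}=0$, and expand the product. Terms with one factor $B_i^\circ$ vanish. Terms with two give the $k_{ij}$. Put $t_*=-\log\max\rho_i-C$, with $C$ large and fixed. By \eqref{eq:pair}, each $B_i^\circ$ equals $\bar T_{p_i}(t_*)$ applied to an element of $\cB^+$ with mean zero and norm $O(\rho_i^{-\beta(u_i)-\beta(u'_{\varsigma i})})$. Proposition~\ref{prop:decay} bounds the terms with two factors by $R^{\tau_*}$, and those with more by $R^{\tau_*+\eta}$. The exponent $\eta$ does not depend on $I$, because $m$ and $\delta$ do not.
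\end{proof}

\subsection{Smeared States}
Fix a finite-dimensional subspace $U\subset V$ with a basis of weight vectors $u_a$. A \emph{test function} is a smooth $S_n$-equivariant map $f=\sum_{\mathbf a}f_{\mathbf a}\,u_{a_1}\otimes\dots\otimes u_{a_n}$ from $\TT^n$ to $U^{\otimes n}$, supported in $\TT^n_\kappa$. With normalised Haar measure, put
\begin{gather*}
 \Phi f=\frac1{\sqrt{n!}}\sum_{\mathbf a}\int f_{\mathbf a}(\theta)\,\Bigl|\prod_iu_{a_i}(x(\theta_i))\Bigr\rangle\,d\theta,\\
 \Phi^0f=\sum_{\mathbf a}\int f_{\mathbf a}(\theta)\bigotimes_i\ket{u_{a_i}(x(\theta_i))}\,d\theta,\\
 \|f\|_\ell^2=\sum_{\mathbf a}\ell^{\sum_i(2\beta(u_{a_i})-1)}\|f_{\mathbf a}\|_{L^2}^2 .
\end{gather*}
Thus $\Phi f\in\cH$, while $\Phi^0f$ lies in the completion of $\Sym^nV$.

For $c>1$ we have $\int\rho_i^{-c}d\theta_i=O(\ell^{c-1})$. Let $0\le\omega\le\tau_*+1$, so that $2b>1+\omega$. Schur's test shows that an error $O(R^\omega)$ in the kernels contributes
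\begin{equation}\label{eq:schur}
 O(\ell^{-\omega})\|f\|_\ell^2
\end{equation}
to $\ev{\Phi f,e^{-sL_0}\Phi f}$. Proposition~\ref{prop:kernel} therefore gives, locally uniformly in $s>0$,
\begin{equation}\label{eq:laplace}
 \ev{\Phi f,e^{-sL_0}\Phi f}=\ev{\Phi^0f,e^{-sL_0}\Phi^0f}+O(\ell^{-\tau_*})\|f\|^2_\ell .
\end{equation}
Both inner products are $O(\|f\|_\ell^2)$.

\begin{lemma}\label{lem:constants}
Let $E_\ell$ be holomorphic on a right half-plane and locally bounded, uniformly in $\ell$. Suppose that $E_\ell=O(\ell^{-\omega_0})$ locally uniformly on the real axis. For each $\omega<\omega_0$ there is $s_0$ such that $E_\ell=O(\ell^{-\omega})$ on the segment $s_0+i[-4\pi,4\pi]$.
\end{lemma}
\begin{proof}
Apply the two-constants theorem \cite[Theorem 4.3.7]{Ran} to the upper and lower half-discs with centre $s_0$ and radius $s_0/2$. Seen from the segment, the harmonic measure of the diameter tends to one as $s_0\to\infty$.
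\end{proof}

Fix $0<\varepsilon\le1/8$, and let $\Pi_h$ be the spectral projection of $L_0$ for $[h-\varepsilon,h+\varepsilon]$.

\begin{proposition}\label{prop:spectral}
Suppose that $\|f\|_\ell=O(1)$ and that the values of $f$ have $L_0$-weights in $h+\frac12\ZZ$. For each $0<\omega<\tau_*$,
\begin{enumerate}
\item $\|(L_0-h)\Pi_h\Phi f\|^2=O(\ell^{-\omega})$;
\item $\|\Pi_h\Phi f\|^2=\|\Pi_h\Phi^0f\|^2+O(\ell^{-\omega/2})$;
\item $\|\Pi_h\Phi f\|^2=O\bigl(\|\Pi_h\Phi^0f\|^2+\ell^{-\omega}\bigr)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathsf m$ and $\mathsf m^0$ be the spectral measures of $L_0-h$ in $\Phi f$ and $\Phi^0f$. The second is supported in $\frac12\ZZ$. By \eqref{eq:laplace} and Lemma~\ref{lem:constants}, their Laplace transforms agree up to $O(\ell^{-\omega})$ on a segment $s_0+i[-4\pi,4\pi]$. Taking the second difference and the Fej\'er mean along the segment gives
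\begin{gather*}
 \int\sin^2(2\pi x)\,e^{-s_0x}d\mathsf m=O(\ell^{-\omega}),\\
 \int\Bigl(\frac{\sin2\pi x}{2\pi x}\Bigr)^2e^{-s_0x}d\mathsf m=\mathsf m^0(\{0\})+O(\ell^{-\omega}).
\end{gather*}
These imply (1) and (3), respectively. The second integrand differs from the indicator function of $[-\varepsilon,\varepsilon]$ by $O(|\sin2\pi x|e^{-s_0x})$. So (2) follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Recognising Primaries}\label{sec:primaries}

A state of given twist may be a descendant of a primary of lower twist. We now give a criterion that excludes this. For $3\le i\le d$, let $M_i^+$ be the combination of $M_{1i}$ and $M_{2i}$ that raises $J$ by one. The operators $K_i$ and $M_i^+$ lower $L_0$ by $\frac12$. The operators $K_1$ and $K_2$ are combinations of $L_1$ and $\bar L_1$.

Fix $h$ with $2h\ne d$, and take $\varepsilon<|2h-d|/4$. Fix a dominant weight $\lambda$ of $SO(d-2)$. Let $\mathcal K_\ell$ be the space of vectors in $\Pi_h\cH$ that have $J=\ell$ and are $SO(d-2)$ highest weight vectors of weight $\lambda$. Let $P$ be the orthogonal projection of $\mathcal K_\ell$ onto the highest weight vectors of primaries of weight $(\ell,\lambda)$. It commutes with $L_0$.

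\begin{lemma}\label{lem:primary}
For large $\ell$ and all $y\in\mathcal K_\ell$,
\[
 \|y-Py\|^2\le C\Bigl(\ell^{-1}\sum_i\|M_i^+y\|^2+\ell^{-1}\sum_\mu\|K_\mu y\|^2+\|L_1y\|^2\Bigr).
\]
\end{lemma}
\begin{proof}
Decompose $y$ orthogonally according to the summand $V_O$, the level $k$ in it, and the $SO(d)$-type $\mu$. Let $\Delta_O$ and $\nu$ be the dimension and highest weight of $O$, and put $E=\Delta_O+k$. The difference $\nu-\mu$ is a weight of $\Sym^k\CC^d$, so $\sum_j|\nu_j-\mu_j|\le k$.

Put $c_d(\mu)=\sum_j\mu_j(\mu_j+d-2j)$. By the quadratic Casimir identities for $\mathfrak{so}(d)$ and $\mathfrak g$, the forms $\sum\|M_i^+y\|^2$ and $\sum\|K_\mu y\|^2$ are diagonal in this decomposition. Up to positive normalising constants, their eigenvalues are
\[
 q_1=c_d(\mu)-c_d(\ell,\lambda),\qquad
 q_2=E(E-d)+c_d(\mu)-\Delta_O(\Delta_O-d)-c_d(\nu).
\]
Both are nonnegative.

If $\mu_1>\ell$, then $q_1\ge\ell$ for large $\ell$. Otherwise $\mu=(\ell,\lambda)$, and the component is an $SO(d)$ highest weight vector. In that case define
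\[
 h_1=\tfrac12(E-\ell),\quad\bar h_1=\tfrac12(E+\ell),\quad
 h_0=\tfrac12(\Delta_O-\nu_1),\quad\bar h_0=\tfrac12(\Delta_O+\nu_1).
\]
Write $\nu=(\nu_1,\nu')$. Then
\[
 q_2=2(\bar h_1-\bar h_0)(\bar h_1+\bar h_0-1)+2(h_1-h_0)(h_1+h_0-d+1)+c_{d-2}(\lambda)-c_{d-2}(\nu').
\]
We have $0\le h_0\le h_1\le h+\varepsilon$, and
\[
 \sum_{j\ge2}|\nu_j-\mu_j|\le k+\nu_1-\ell=2(h_1-h_0).
\]
So all terms of $q_2$ but the first are bounded. If $\nu_1<\ell+k$, then $\bar h_1-\bar h_0\ge\frac12$, and hence $q_2\ge\ell/2$ for large $\ell$. Let $y_2$ be the sum of the components treated so far. Its squared norm is bounded by the first two terms in the claim.

The remaining components have $\nu=(\ell+k,\lambda)$. Those with $k=0$ form $Py$. Let $y_1$ be the sum of those with $k\ge1$. For them
\[
 q_2=2k(2h_0+k-d+1),\qquad 2h_0\ge d-2 .
\]
This is at least $4$ for $k\ge2$. For $k=1$ it equals $2(2h_1-d)$, which is bounded away from zero by the choice of $\varepsilon$.

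All $SO(d)$-types at level $k-1$ have first entry at least $\ell+1$. Hence the map $e_\mu\otimes v\mapsto K_\mu v$, on $\CC^d$ tensored with the representation generated by the component, factors through the Cartan product. It therefore attains its operator norm on the highest weight vector, where it is a fixed multiple of $L_1$. Consequently
\[
 \|y_1\|^2\le C\sum_\mu\|K_\mu y_1\|^2\le C'\|L_1y_1\|^2 .
\]
Finally $L_1y_1=L_1y-L_1y_2$, and $L_1$ is bounded on $\Pi_h\cH$ by \eqref{eq:sl2}.
\end{proof}

\begin{remark}
The exclusion of twist $d$ has a simple origin. The divergence of an almost conserved current is almost a primary, and its twist is almost $d$.
\end{remark}

\section{Multi-Twist Multiplicities}\label{sec:count}

Fix $n\ge2$, a weight $\lambda$ and a twist $\tau=2h$. Let $\cP_\ell$ be the space of highest weight vectors of primaries in $\Sym^nV$ with weight $(\ell,\lambda)$ and twist $\tau$.

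\subsection{Free Primaries}
The vectors in $V$ that are killed by $\bar L_1$ and have $L_0\le h$ form a finite-dimensional space. Choose an orthonormal basis $v_a$ of it, with weights $(h_a,\bar h_a)$. A vector in $V^{\otimes n}$ with $L_0=h$ and $J=\ell$ is a sum, over the tuples $\mathbf a$ with $\sum h_{a_i}=h$, of vectors
\[
 v=\sum_kc_k\bigotimes_i\frac{\bar L_{-1}^{k_i}v_{a_i}}{k_i!},\qquad
 \|v\|^2=\sum_k\mathsf n(k)|c_k|^2,\qquad \mathsf n(k)=\prod_i\frac{(2\bar h_{a_i})_{k_i}}{k_i!}.
\]
Here $|k|=\sum k_i$ equals $\ell+h-\sum\bar h_{a_i}=\ell+O(1)$. We usually suppress $\mathbf a$. Associate with $v$ the functions
\[
 \psi(y)=\sum_k\mathsf n(k)c_ky^k,\qquad \hat v(\theta)=\sum_k\mathsf n(k)^{1/2}c_ke^{ik\cdot\theta}.
\]
The map $v\mapsto\hat v$ is isometric. On $\psi$, the $i$th copy of $\bar L_1$ acts as $\partial_i$, and that of $\bar L_{-1}$ as $y_i^2\partial_i+2\bar h_{a_i}y_i$.

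\begin{definition}
Let $\mathcal C_{ij}$ be the Casimir element $\bar L_0(\bar L_0-1)-\bar L_{-1}\bar L_1$ of the factors $i$ and $j$ together. Its eigenvalues are $(\bar h_{a_i}+\bar h_{a_j}+r)(\bar h_{a_i}+\bar h_{a_j}+r-1)$ with $r\in\ZZ_{\ge0}$. The \emph{pair spin} $r_{ij}$ is the operator with eigenvalue $r$ on this eigenspace.
\end{definition}

The $r$th eigenspace is generated from $(y_i-y_j)^r$, so its elements are divisible by $(y_i-y_j)^r$. In the orthonormal basis, $\mathcal C_{ij}$ changes $k_i$ by at most one, and its matrix entries are $O((k_i+1)\ell)$. Writing $k_i=-i\partial_{\theta_i}$, we have on $\hat v$
\begin{equation}\label{eq:symbol}
 \mathcal C_{ij}=|e^{i\theta_i}-e^{i\theta_j}|^2k_ik_j+O(\ell).
\end{equation}

For $0<\sigma<\frac12$, let $\cP_\ell^\sigma\subset\cP_\ell$ consist of the vectors on which all $r_{ij}\ge\sigma\ell$. The operator $r_{ij}$ preserves the kernel of the total $\bar L_1$. For $n\ge3$, its $r$th eigenspace in this kernel has dimension $\binom{|k|-r+n-3}{n-3}$ for each $\mathbf a$. For $n=2$, only $r=|k|$ occurs. Hence, for large $\ell$,
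\begin{equation}\label{eq:codim}
 \dim\cP_\ell-\dim\cP_\ell^\sigma\le C\sigma\ell^{n-2},
\end{equation}
with $C$ independent of $\sigma$.

\begin{lemma}\label{lem:test}
For each $\sigma$ there are $\kappa>0$ and linear maps $v\mapsto f$, from $\cP_\ell^\sigma$ to test functions, with the following properties, uniformly for $\|v\|=1$.
\begin{enumerate}
\item $\|f\|_\ell=O(1)$ and $\Pi_h\Phi^0f=v+O(\ell^{-\infty})$.
\item $\Phi f$ has $J=\ell$ and is an $SO(d-2)$ highest weight vector of weight $\lambda$.
\item For $X\in\{L_1,\bar L_1,K_i,M_i^+\}$, where $i\ge3$, there is a test function $f_X$ with $X\Phi f=\Phi f_X$ and $X\Phi^0f=\Phi^0f_X$. Its values have $L_0$-weights in $h+\frac12\ZZ$. The number $\|f_X\|_\ell^2$ is $O(1)$ for $L_1,\bar L_1$, and $O(\ell)$ for $K_i,M_i^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $v$ is localised, if $\kappa$ is small in terms of $\sigma$. Put $j_0=\lfloor\kappa\ell\rfloor$ and write $v=\mathcal C_{ij}^{j_0}v'$, where $\|v'\|\le(\sigma\ell/2)^{-2j_0}$. The operator $\mathcal C_{ij}^{j_0}$, followed by the projection onto $k_i\le2\kappa\ell$, has norm at most $(C\kappa\ell^2)^{j_0}$. So the part of $v$ with some $k_i\le2\kappa\ell$ is exponentially small.

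The polynomial $\psi$ has degree at most $2\ell$, and it vanishes to order at least $\sigma\ell$ on $y_i=y_j$. Apply the Schwarz lemma in $y_i$ on the disc $|y_i-y_j|\le1$. At points of the torus with $|y_i-y_j|\le1$, this gives
\[
 |\psi(y)|\le2^{2\ell}|y_i-y_j|^{\sigma\ell}\sup_{\TT^n}|\psi| .
\]
The supremum grows at most polynomially. So $\psi$ is exponentially small outside $\TT^n_{3\kappa}$.

Choose symmetric smooth cutoffs $\Psi$ on $\RR^n$ and $\chi$ on $\TT^n$. The first is supported in $[\kappa,3]^n$ and equals one on $[2\kappa,2]^n$. The second is invariant under simultaneous rotations, is supported in $\TT^n_\kappa$, and equals one on $\TT^n_{2\kappa}$. With $k^{\underline b}=k(k-1)\cdots(k-b+1)$, define
\[
 \Xi(k)=\frac{\Psi(k/\ell)e^{|k|/\ell}}{\prod_ik_i^{\underline b}},\qquad
 g=\sum_k\Xi(k)c_ke^{ik\cdot\theta},\qquad
 f=\chi g\bigotimes_i\bar z_i^{\,b}\bar L_{-1}^bv_{a_i},
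\]
summed over $\mathbf a$. The construction commutes with $S_n$ and $SO(d-2)$.

The function $g$ is obtained from $\psi|_{\TT^n}$ by the Fourier multiplier $\Xi/\mathsf n$. This multiplier is polynomially bounded, and each difference operator gains a factor $\ell^{-1}$. Summation by parts shows that its convolution kernel is $O(\ell^{-\infty})$ away from the origin. Hence $(1-\chi)g=O(\ell^{-\infty})$. In the same way, $(1-\chi)\hat v=O(\ell^{-\infty})$.

The component of lowest $L_0$-weight in $\bar z^b\ket{(\bar L_{-1}^bv_a)(x)}$ is
\[
 \sum_kk^{\underline b}\,\bar z^k\bar L_{-1}^kv_a/k! .
\]
Since $\bar z=e^{-1/\ell-i\theta}$, this gives $\Pi_h\Phi^0f=v+O(\ell^{-\infty})$. On the support of $\Xi$ we have $\mathsf n(k)\asymp\ell^{\sum(2\bar h_{a_i}-1)}$, and $\Xi=O(\ell^{-bn})$. So $\|f\|_\ell=O(1)$. This proves (1), and rotation covariance gives (2).

For (3), let $X$ act on the insertions. For $X=L_1$, the fields are acted on by $L_{-1},L_0,L_1$, which do not change $\beta$. For $X=K_i$ or $M_i^+$, they are acted on by $K_i,P_i,M_{1i},M_{2i}$, which raise $\beta$ by at most $\frac12$. This settles these cases.

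The operator $\bar L_1$ acts on an insertion as $\bar z^2\bar L_{-1}+2\bar z\bar L_0+\bar L_1$. Only the first term raises $\beta$. In it, substitute $\bar z\bar L_{-1}=zL_{-1}+i\partial_\theta$ and integrate by parts. Up to terms of norm $O(1)$, the result is $f$ with $g$ replaced by $e^{-1/\ell}\sum_ie^{-i\theta_i}k_ig$. The sum has Fourier coefficients
\[
 \sum_i(k_i+1)\,\Xi(k+e_i)\,c_{k+e_i}.
\]
The equation $\bar L_1v=0$ reads $\sum_i(k_i+2\bar h_{a_i})c_{k+e_i}=0$. Subtract $\Xi(k)$ times this equation. What remains is $O(\ell^{-bn})\sum_i|c_{k+e_i}|$, and it vanishes unless all $k_i\ge\kappa\ell-1$. Hence $\|f_{\bar L_1}\|_\ell=O(1)$.
\end{proof}

\subsection{Counting}
\begin{proposition}\label{prop:transplant}
Let $\tau\ne d$. For a unit vector $v\in\cP^\sigma_\ell$, let $f$ be as in Lemma~\ref{lem:test}, and put $y=\Pi_h\Phi f\in\mathcal K_\ell$. For each $\omega<\tau_*$, uniformly in $v$,
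\[
 \|y\|=1+o(1),\qquad\|(L_0-h)y\|^2=O(\ell^{-\omega}),\qquad\|y-Py\|^2=O(\ell^{-\omega}).
\]
\end{proposition}
\begin{proof}
The first two statements follow from Proposition~\ref{prop:spectral}. Let $X$ be as in Lemma~\ref{lem:test}(3), and suppose that it lowers $L_0$ by $j$. Then $Xy=\Pi_{h-j}\Phi f_X$. We also have
\[
 \Pi_{h-j}\Phi^0f_X=X\Pi_h\Phi^0f=O(\ell^{-\infty}),
\]
because $Xv=0$ and $X$ is $O(\ell)$ on vectors with $D=O(\ell)$. By Proposition~\ref{prop:spectral}(3), $\|Xy\|^2$ is $O(\ell^{-\omega})$ for $L_1,\bar L_1$, and $O(\ell^{1-\omega})$ for $K_i,M_i^+$. Now apply Lemma~\ref{lem:primary}.
\end{proof}

\begin{theorem}\label{thm:count}
Consider a unitary CFT in $d\ge3$ dimensions, with $V$ and $\tau_*$ as in Definition~\ref{def:gap}. Let $n\ge2$, $\tau\ne d$ and $a<\tau_*/2$, and let $\lambda$ be a dominant weight of $SO(d-2)$. As $\ell\to\infty$, the number of primaries with highest weight $(\ell,\lambda)$ and twist in $[\tau-\ell^{-a},\tau+\ell^{-a}]$ is at least
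\[
 \dim\cP_\ell-o(\ell^{n-2}).
\]
For $n=2$ it is at least $\dim\cP_\ell$ for all large $\ell$.
\end{theorem}
\begin{proof}
We may assume that $a>0$. Choose $\omega$ with $2a<\omega<\tau_*$, and let $\Pi'$ be the spectral projection for $|2L_0-\tau|\le\ell^{-a}$. By Proposition~\ref{prop:transplant},
\[
 \|y-\Pi'Py\|^2=O(\ell^{2a-\omega})=o(1).
\]
So for large $\ell$ the linear map $v\mapsto\Pi'Py$ is injective on $\cP^\sigma_\ell$. The theorem follows from \eqref{eq:codim}, since $\sigma$ is arbitrary.
\end{proof}

\begin{example}\label{ex:scalar}
Let $V$ be generated by a real scalar of dimension $\Delta$, and take $\tau=n\Delta$ and $\lambda=0$. Then $\cP_\ell$ is the space of symmetric translation-invariant polynomials $\psi$ of degree $\ell$. Its dimension is the number of partitions of $\ell$ into the parts $2,\dots,n$. For $n\ge3$ and $n\Delta\neq d$, the theory therefore has at least
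\[
 \frac{\ell^{n-2}}{n!\,(n-2)!}\,(1-o(1))
\]
primaries of spin $\ell$ and twist within $\ell^{-a}$ of $n\Delta$.
\end{example}

\section{Anomalous Dimensions}\label{sec:interaction}

We keep the setting of Example~\ref{ex:scalar}, with a unit-normalised real scalar $\phi$. Thus $h=n\Delta/2$. We also assume:
\begin{itemize}
\item[(I)] For some $\eta_0>0$, only finitely many primaries of twist less than $\tau_*+\eta_0$ occur in $\phi\times\phi$.
\end{itemize}

\subsection{The Pair Potential}
We recall the expansion of the four-point function \cite{DO,HR,KQR}. At coplanar points it equals $(|x_{12}||x_{34}|)^{-2\Delta}\mathcal G(\zeta,\bar\zeta)$, where $\zeta=z_{12}z_{34}/(z_{13}z_{24})$. Put $\varrho=\zeta/(1+\sqrt{1-\zeta})^2$. Then $\mathcal G$ is a series in monomials $\varrho^{c}\bar\varrho^{\,\bar c}$, with nonnegative coefficients, which converges for $|\varrho|,|\bar\varrho|<1$. A primary $O$ of twist $\tau_O$ and spin $\ell_O$ contributes exponents $\bar c\in\tau_O/2+\ZZ_{\ge0}$. Its leading part as $\bar\zeta\to0$ is
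\[
 p_O\,\bar\zeta^{\tau_O/2}\,\zeta^{c_O}\,{}_2F_1(c_O,c_O;2c_O;\zeta),\qquad c_O=\tfrac12\tau_O+\ell_O .
\]
This fixes the normalisation of the squared operator product coefficient $p_O\ge0$.

Let $\mathcal G_*(\zeta)$ be the sum of the coefficients of $\bar\zeta^{\tau_*/2}$ over the primaries of twist $\tau_*$. By (I), there is $\eta>0$ with
\begin{equation}\label{eq:ope}
 \mathcal G=1+\bar\zeta^{\tau_*/2}\mathcal G_*(\zeta)+O(|\bar\zeta|^{\tau_*/2+\eta}).
\end{equation}
This holds as $\bar\zeta\to0$ with bounded argument, locally uniformly for $\zeta$ near $(0,1)$. For $|1-\zeta|<1$, the function $\mathcal G_*$ is a holomorphic function times $\log(1-\zeta)$, plus a holomorphic function. At $\zeta=1$ the coefficient of the logarithm is $-c_*$, where
\[
 c_*=\sum_{\tau_O=\tau_*}p_O\frac{\Gamma(2c_O)}{\Gamma(c_O)^2}.
\]

\begin{definition}
The \emph{$n$-body Hamiltonian} is the operator on $\cP_\ell$ given by
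\[
 H_\ell=-\gamma_*\sum_{i<j}(1+r_{ij})^{-\tau_*},\qquad
 \gamma_*=\frac{2c_*\,\Gamma(\Delta)^2}{\Gamma(\Delta-\tau_*/2)^2}.
\]
\end{definition}

The constant is the one found in \cite{FKPS,KZ}, and Hamiltonians of this form are studied in \cite{FFK,KM}.

\begin{lemma}\label{lem:firstorder}
Let $v\in\cP^\sigma_\ell$ be a unit vector, let $f$ be as in Lemma~\ref{lem:test}, and put $q=e^{-s}$. There are $\eta>0$ and functions $A_\ell,B_\ell$, holomorphic and uniformly bounded for $|q|\le\frac1{10}$, such that
\begin{equation}\label{eq:firstorder}
 \ev{\Phi f,e^{-s(L_0-h)}\Phi f}=B_\ell(q)+A_\ell(q)\log q+O(\ell^{-\tau_*-\eta})
\end{equation}
locally uniformly for real $s>\log10$. Moreover,
\[
 2A_\ell(0)=\ev{v,H_\ell v}+o(\ell^{-\tau_*}).
\]
All estimates are uniform in $v$.
\end{lemma}
\begin{proof}
We evaluate the terms $k_{ij}$ of Proposition~\ref{prop:kernel}. By the symmetry of $f$ it is enough to take $\varsigma=1$. Let $z_i$ and $z_i'$ now denote the coordinates of $x(\theta_i)$ and $x(\theta_i')$. For the field $\phi$ itself,
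\[
 k_i=q^{\Delta/2}(1-qz_iz_i'^*)^{-\Delta}(1-\bar z_i\bar z_i'^*)^{-\Delta},\qquad
 k_{ij}=k_ik_j\bigl(\mathcal G(\zeta,\bar\zeta)-1\bigr),
\]
where
\[
 \zeta=\frac{(1-qz_iz_i'^*)(1-qz_jz_j'^*)}{(1-qz_iz_j'^*)(1-qz_jz_i'^*)},\qquad
 \bar\zeta=\frac{(1-\bar z_i\bar z_i'^*)(1-\bar z_j\bar z_j'^*)}{(1-\bar z_i\bar z_j'^*)(1-\bar z_j\bar z_i'^*)}.
\]
Near the diagonal, $|\bar\zeta|\asymp\rho_i\rho_j$. Put $d_{ij}=|e^{i\theta_i}-e^{i\theta_j}|$. Then $\zeta$ lies within $O(\max\rho_l)$ of the point $\zeta_{ij}$ defined by
\[
 1-\zeta_{ij}=\frac{q\,d_{ij}^2}{(1-qe^{i(\theta_i-\theta_j)})(1-qe^{-i(\theta_i-\theta_j)})}.
\]
It remains in the domain $|\varrho|<1$ as $s$ increases from zero, so \eqref{eq:ope} applies.

Insert \eqref{eq:ope}, and evaluate all nonsingular factors at $\theta'=\theta$ and $\ell=\infty$. The fields in $f$ are obtained by applying $\bar z^b\partial_{\bar z}^b$ in every variable. We estimate the derivatives of the errors by Cauchy's inequality, on discs whose radii are small multiples of the $\rho_l$. The derivatives turn $(1-\bar z_l\bar z_l'^*)^{-c}$ into
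\[
 \Upsilon_c(l)=\sum_k(k^{\underline b})^2\frac{(c)_k}{k!}e^{-2k/\ell-ik(\theta_l-\theta_l')},
\]
which is $O(\rho_l^{-c-2b})$ for the values of $c$ used here. After decreasing $\eta$, we find that $q^{-h}k_{ij}\prod_{l\neq i,j}k_l$ equals
\begin{equation}\label{eq:twobody}
 (1-q)^{-n\Delta}\,\mathcal G_*(\zeta_{ij})\,d_{ij}^{-\tau_*}\,
 \Upsilon_{\Delta-\tau_*/2}(i)\,\Upsilon_{\Delta-\tau_*/2}(j)\prod_{l\ne i,j}\Upsilon_\Delta(l)
\end{equation}
up to $O(R^{\tau_*+\eta})$. Away from the diagonal, \eqref{eq:twobody} is itself $O(R^{\tau_*+\eta})$. The exponent $\eta$ does not depend on the range of $s$.

For $|q|\le\frac1{10}$ we have $|1-\zeta_{ij}|<\frac12$. So $\mathcal G_*(\zeta_{ij})$ has the form $B(q)+A(q)\log q$, with $A$ and $B$ holomorphic and $A(0)=-c_*$. The free term $\ev{\Phi^0f,e^{-s(L_0-h)}\Phi^0f}$ is a power series in $q$. With \eqref{eq:schur}, this proves \eqref{eq:firstorder}.

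It remains to compute $A_\ell(0)$. The product of the $\Upsilon$'s in \eqref{eq:twobody} is a convolution kernel. On the support of $\Xi$, its Fourier multiplier is the free multiplier, that of $\prod_l\Upsilon_\Delta(l)$, times
\[
 \frac{(\Delta-\tau_*/2)_{k_i}(\Delta-\tau_*/2)_{k_j}}{(\Delta)_{k_i}(\Delta)_{k_j}}
 =\frac{\Gamma(\Delta)^2}{\Gamma(\Delta-\tau_*/2)^2}(k_ik_j)^{-\tau_*/2}\bigl(1+O(\ell^{-1})\bigr).
\]
The square root of the free multiplier sends $\chi g$ to $\hat v+O(\ell^{-\infty})$.

Smooth functions of $\theta$ commute with smooth compactly supported functions of $k/\ell$ up to $O(\ell^{-1})$. Modulo sequences of operators whose norms tend to zero, they therefore generate a commutative $C^*$-algebra. This defines $\Op(F)$ for continuous compactly supported $F(\theta,\xi)$ on $\TT^n\times\RR^n$. By the proof of Lemma~\ref{lem:test}, $\Op(F)\hat v$ depends, up to $o(1)$, only on the restriction of $F$ to $\TT^n_\kappa\times[\kappa,3]^n$. Hence
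\[
 2\ell^{\tau_*}A_\ell(0)=-\gamma_*\sum_{i<j}\bigl\langle\hat v,\Op\bigl((d_{ij}^2\xi_i\xi_j)^{-\tau_*/2}\bigr)\hat v\bigr\rangle+o(1),
\]
where the symbol is cut off outside this set.

By \eqref{eq:symbol}, we have $F(\ell^{-2}\mathcal C_{ij})\hat v=\Op(F(d_{ij}^2\xi_i\xi_j))\hat v+o(1)$ for polynomials $F$. The Weierstrass theorem extends this to continuous $F$. Choose $F(t)=t^{-\tau_*/2}$ for $t\ge\min(\kappa^4,\sigma^2/2)$. On $v$ we have $r_{ij}\ge\sigma\ell$, and so $\mathcal C_{ij}=(1+r_{ij})^2(1+o(1))$. This gives the formula for $A_\ell(0)$.
\end{proof}

\subsection{The Spectrum}
\begin{proposition}\label{prop:mean}
Suppose that $n\Delta\ne d$, and let $v$ and $y$ be as in Proposition~\ref{prop:transplant}. Then, uniformly in $v$,
\[
 \ev{Py,(2L_0-n\Delta)Py}=\ev{v,H_\ell v}+o(\ell^{-\tau_*}).
\]
\end{proposition}
\begin{proof}
Let $\mathsf m$ be the spectral measure of $L_0-h$ in $\Phi f$, and let $\mathcal L(s)$ be its Laplace transform. By Lemmas~\ref{lem:firstorder} and~\ref{lem:constants}, there is $s_0$ such that
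\[
 \mathcal L(s)=B_\ell(e^{-s})-sA_\ell(e^{-s})+O(\ell^{-\tau_*-\eta/2})
\]
on the segment $s_0+i[-4\pi,4\pi]$. The main terms cancel in the double discontinuity $2\mathcal L(s_0)-\mathcal L(s_0+2\pi i)-\mathcal L(s_0-2\pi i)$. Hence
\begin{equation}\label{eq:ddisc}
 \int\sin^2(\pi x)\,e^{-s_0x}d\mathsf m=O(\ell^{-\tau_*-\eta/2}).
\end{equation}
In particular $\|(L_0-h)y\|^2=O(\ell^{-\tau_*-\eta/2})$.

Next average $\bigl(\mathcal L(s-2\pi i)-\mathcal L(s+2\pi i)\bigr)/4\pi i$ over $s\in s_0+i[-\pi,\pi]$. This gives
\[
 \int\frac{\sin2\pi x}{2\pi}\,\frac{\sin\pi x}{\pi x}\,e^{-s_0x}d\mathsf m=A_\ell(0)+O(\ell^{-\tau_*-\eta/2}).
\]
The integrand differs from $x\mathbf 1_{[-\varepsilon,\varepsilon]}(x)$ by $O(\sin^2(\pi x)e^{-s_0x})$. By \eqref{eq:ddisc},
\[
 \ev{y,(L_0-h)y}=A_\ell(0)+O(\ell^{-\tau_*-\eta/2}).
\]
Since $P$ commutes with $L_0$, replacing $y$ by $Py$ changes the left side by at most $\|y-Py\|\,\|(L_0-h)y\|$. This is $o(\ell^{-\tau_*})$, by Proposition~\ref{prop:transplant} with $\omega>\tau_*-\eta/2$. Now use the formula for $A_\ell(0)$.
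\end{proof}

For an interval $I$, let $\cN_\ell(I)$ be the number of primaries of highest weight $(\ell,0)$ whose anomalous dimension $\gamma=\tau-n\Delta$ lies in $I$. Let $\cN^H_\ell(I)$ be the number of eigenvalues of $H_\ell$ in $I$.

\begin{theorem}\label{thm:interaction}
Let $\phi$ be a real scalar primary of dimension $\Delta$ in a unitary CFT in $d\ge3$ dimensions, and suppose that \textup{(I)} holds. Let $n\ge2$ and $n\Delta\ne d$. For all $c\in\RR$ and $\varepsilon_0,\delta>0$, as $\ell\to\infty$,
\begin{align*}
 \cN_\ell\bigl([-\varepsilon_0,(c+\delta)\ell^{-\tau_*}]\bigr)&\ge\cN_\ell^H\bigl((-\infty,c\ell^{-\tau_*}]\bigr)-o(\ell^{n-2}),\\
 \cN_\ell\bigl([(c-\delta)\ell^{-\tau_*},\varepsilon_0]\bigr)&\ge\cN_\ell^H\bigl([c\ell^{-\tau_*},\infty)\bigr)-o(\ell^{n-2}).
\end{align*}
\end{theorem}
\begin{proof}
Choose $\varepsilon\le\varepsilon_0/2$. Intersect $\cP^\sigma_\ell$ with the spectral subspace on which $H_\ell\le c\ell^{-\tau_*}$. By \eqref{eq:codim}, this lowers the dimension of the spectral subspace by at most $C\sigma\ell^{n-2}$.

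By Propositions~\ref{prop:transplant} and~\ref{prop:mean}, for large $\ell$ the map $v\mapsto Py$ is injective on the intersection. Its image consists of primaries with $|\gamma|\le\varepsilon_0$, and on the image the quadratic form of $2L_0-n\Delta$ is at most $(c+\delta)\ell^{-\tau_*}$ times the squared norm. The min--max principle gives the first inequality, since $\sigma$ is arbitrary. The second is proved in the same way.
\end{proof}

\begin{corollary}\label{cor:exact}
Keep the hypotheses of Theorem~\ref{thm:interaction}.
\begin{enumerate}
\item Let $n=2$. For all large even $\ell$ there is a primary of spin $\ell$ with
\[
 -\varepsilon_0\le\gamma\le-(\gamma_*+o(1))\ell^{-\tau_*}.
\]
If for these $\ell$ there is only one primary of weight $(\ell,0)$ with $|\gamma|\le\varepsilon_0$, then its twist is
\[
 2\Delta-\gamma_*\ell^{-\tau_*}+o(\ell^{-\tau_*}).
\]
\item Suppose that $\cN_\ell([-\varepsilon_0,\varepsilon_0])=\dim\cP_\ell+o(\ell^{n-2})$. Then for all $c$ and all $\delta>0$, up to errors $o(\ell^{n-2})$,
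\[
 \cN^H_\ell\bigl((-\infty,(c-\delta)\ell^{-\tau_*}]\bigr)\le
 \cN_\ell\bigl([-\varepsilon_0,c\ell^{-\tau_*}]\bigr)\le
 \cN^H_\ell\bigl((-\infty,(c+\delta)\ell^{-\tau_*}]\bigr).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For $n=2$ and even $\ell$, the space $\cP_\ell$ is a line on which $H_\ell=-\gamma_*(1+\ell)^{-\tau_*}$. The counting functions take integer values, so the errors $o(1)$ can be dropped for large $\ell$. This gives (1). In (2), the lower bound is the first inequality of the theorem. The upper bound follows by subtracting the second inequality from the total.
\end{proof}

\section{Conclusion and Outlook}\label{sec:outlook}

We used reflection positivity and the Ward identities to control correlation functions when arbitrarily many pairs of points approach the lightcone. This gave the free multi-twist multiplicities as a lower bound at every large spin. For scalar constituents with an isolated lowest exchanged twist, it also showed that the leading interaction is the predicted sum of pair potentials. Under the hypothesis of Corollary~\ref{cor:exact}(2), the leading density of states is that of $H_\ell$, which is the quantity studied semiclassically in \cite{KM}.

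Several questions are not answered here.
\begin{itemize}
\item We have no upper bound on multiplicities. Such a bound would be a form of asymptotic completeness, and it would remove the extra hypothesis in Corollary~\ref{cor:exact}.
\item Proposition~\ref{prop:kernel} isolates the two-body terms for arbitrary spinning constituents. Evaluating them requires the lightcone asymptotics of spinning blocks, for which the Lorentzian radial parts of \cite{SI} are the natural tool.
\item Fermionic fields and the exceptional twist $\tau=d$ are not covered.
\item Our constants depend on $n$. Uniform estimates would be needed to let the number of constituents grow with the spin.
\end{itemize}

\end{document}
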